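\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,stmaryrd,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),nosep}
\setlist[itemize]{nosep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Th}{\mathbf{Th}_\lambda^{\bS}}
\newcommand{\Mnd}{\mathbf{Mnd}_\lambda}
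\newcommand{\PMod}{\operatorname{\mathbf{PMod}}}
\newcommand{\Alg}{\operatorname{\mathbf{Alg}}}
\newcommand{\fAlg}{\operatorname{Alg}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\dn}{\mathord{\downarrow}}

\title[The theory--monad equivalence via generic models]
{A short proof of the theory--monad equivalence for partial Horn logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawase proved that $\lambda$-ary monads on the category of models of a
$\lambda$-ary partial Horn theory are equivalent to $\lambda$-ary algebraic
theories relative to that theory. The proof passes through a generalization of
Birkhoff's variety theorem. We give a direct proof. A monad is axiomatized by
all judgments valid in its algebras, and the diagram lemma of model theory then
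identifies the free algebras at once. The same lemma also yields a short proof
of the variety theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups, rings and the other structures of Birkhoff's universal algebra
\cite{Bir35} can be specified either by operations and equations or by a
finitary monad on $\Set$. The agreement of the two descriptions goes back to
Linton \cite{Lin69}. Over other locally presentable categories, accessible
monads still have presentations in a categorical sense \cite{KP93,BG19}.
Presentations by actual terms and formulas were found for posets in
\cite{AFMS21} and for models of relational Horn theories in \cite{FMS21}.

Kawase \cite{Kaw24}, extending the finitary case \cite{Kaw23}, obtained such
presentations over every locally presentable category. The base is written as
the category $\PMod\bS$ of models of a $\lambda$-ary partial Horn theory $\bS$
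\cite{PV07}. An \emph{$\bS$-relative algebraic theory} adds operators whose
domains are formulas of the base language, and axioms whose premises are
formulas of the base language. The main theorem of \cite{Kaw24} is an
equivalence
\begin{equation}\label{eq:main}
  \Th\simeq\Mnd(\PMod\bS)
\end{equation}
between these theories and the monads preserving $\lambda$-filtered colimits,
compatible with the categories of algebras.

The only proof of \eqref{eq:main} that we know in this generality is the
original one. It builds a factorization system by the small object argument,
analyses its left class, and deduces a Birkhoff-type theorem. It then embeds
the algebras of a monad, in two stages, into the algebras of a polynomial
endofunctor, and checks four closure properties at each stage.

We prove \eqref{eq:main} without any of these steps. Call a tuple $g$
satisfying a formula $\phi$ \emph{generic} if it generates its model and
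satisfies only consequences of $\phi$. By the diagram lemma, a model with a
generic tuple is freely generated by a solution of $\phi$. Now let $T$ be a
monad, and let $\rep\phi$ be the $\bS$-model presented by $\phi$. Take the
elements of the objects $T\rep\phi$ as operators, and take as axioms
\emph{all} judgments valid in $T$-algebras. The canonical tuple of $T\rep\phi$
generates it by the choice of operators, and satisfies only consequences of
$\phi$ by the choice of axioms. So $T\rep\phi$ is the free algebra of this
theory, and filtered colimits do the rest.

The closest earlier argument is that of Ad\'amek, Ford, Milius and Schr\"oder
for posets \cite[Theorem 4.4]{AFMS21}; see also \cite[Theorem 4.4]{ADV22}.
From it we take the plan of proving freeness on presentable objects and then
passing to colimits. These authors list axiom schemes and verify freeness from
them, whereas genericity leaves nothing to compute. The choice of operators is
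common to \cite{AFMS21} and \cite{Kaw24}, and imposing all valid axioms is the
idea behind Lawvere--Linton structure--semantics \cite{Lin69}. For total
structures, the link between genericity and presentations is
\cite[Lemma 9.2.1]{Hod93}, which Mio and Riba \cite{MR26} recently applied to
free quantitative algebras. Our contribution is the observation that these
elementary ideas suffice for the whole of \eqref{eq:main}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:rat} introduces generic models and recalls relative algebraic
theories. Section~\ref{sec:monad} proves \eqref{eq:main}.
Section~\ref{sec:birkhoff}, which is not needed for \eqref{eq:main}, applies
the same method to the variety theorem. Appendix~\ref{app} proves the standard
facts about partial Horn logic that we use.

\medskip\noindent\textbf{Summary.}
We give direct proofs of:
\begin{itemize}
\item the equivalence \eqref{eq:main}, for all $\lambda$ and $\bS$
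  (Theorem~\ref{thm:main});
\item Kawase's variety theorem for partial Horn theories
  (Theorem~\ref{thm:birkhoff}).
\end{itemize}

\begin{remark}
No result of \cite{Kaw23,Kaw24} is assumed, and neither is the theory of
locally presentable categories. Beyond basic category theory, we quote only the
two textbook facts about monads stated at the start of Section~\ref{sec:monad}.
\end{remark}

\section{Generic models and relative algebraic theories}\label{sec:rat}

Throughout, $\lambda$ is an infinite regular cardinal, and
\emph{$\lambda$-small} means of cardinality less than $\lambda$. All
signatures, formulas and theories are $\lambda$-ary in the sense recalled next.

\subsection{Generic models}

A \emph{signature} $\Sigma$ has a set of sorts and sets of function and
relation symbols, each with a $\lambda$-small tuple of arguments. We fix
$\lambda$ variables of each sort. A \emph{context} is a $\lambda$-small tuple
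$\vec x$ of distinct variables. \emph{Formulas} are built from $R(\vec\tau)$
and $\tau=\sigma$ by $\lambda$-small conjunctions. The empty conjunction is
$\top$, and $\tau\dn$ abbreviates $\tau=\tau$. Terms and formulas come with a
context, which we usually suppress. The formulas over $\Sigma$ form a set, and
each has a $\lambda$-small set of subterms. A \emph{sequent} $\phi\vdash\psi$
is a pair of formulas in the same context, and a \emph{partial Horn theory} is
a set of sequents.

A \emph{partial $\Sigma$-structure} $M$ interprets sorts by sets $M_s$,
function symbols by partial functions, and relation symbols by relations. A
term is defined only if its subterms are, and an atomic formula is true only if
its terms are defined. We write $\tau^M(m)$ for the value of $\tau$ at a tuple
$m$, and $\sem\phi_M$ for the set of tuples at which $\phi$ is true. The
sequent $\phi\vdash\psi$ is \emph{valid} in $M$ if
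$\sem\phi_M\subseteq\sem\psi_M$.

The \emph{facts} of $M$ are its true statements of the forms $R(\vec a)$ and
$f(\vec a)=b$. A \emph{homomorphism} is a total, sort-preserving map that
preserves facts. By induction, it preserves values of terms and truth of
formulas. Hence each $\sem\phi$ is a functor to $\Set$; the formula
$(x{:}s).\top$ gives $M\mapsto M_s$. The models of a theory $\bT$ and their
homomorphisms form the category $\PMod\bT$.

A $\lambda$-small tuple $g$ \emph{generates} $G$ if every element of $G$ is the
value of a term at $g$.

\begin{lemma}[Diagram lemma]\label{lem:diagram}
Let $g$ generate $G$, and let $m$ be a tuple of $M$ with the same sorts. There
is a homomorphism $h\colon G\to M$ with $h(g)=m$ if and only if every formula
true at $g$ is true at $m$. Such an $h$ is unique.
\end{lemma}

\begin{proof}
The condition is necessary, and $h$ must send $\tau^G(g)$ to $\tau^M(m)$. If
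the condition holds, then applying it to the formulas $\tau=\sigma$ shows that
this prescription is a well-defined total map. Applying it to the formulas
$R(\vec\tau)$ and $f(\vec\tau)=\sigma$ shows that the map preserves facts.
\end{proof}

\begin{definition}\label{def:generic}
Let $\C$ be a full subcategory of the partial $\Sigma$-structures. A pair of
$G\in\C$ and $g\in\sem\phi_G$ is \emph{generic for $\phi$ in $\C$} if:
\begin{enumerate}[label=(G\arabic*)]
\item $g$ generates $G$;
\item whenever $\psi$ is true at $g$, the sequent $\phi\vdash\psi$ is valid
  throughout $\C$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:diagram}, a generic pair gives a natural bijection
\begin{equation}\label{eq:rep}
  \C(G,M)\cong\sem\phi_M,\qquad h\mapsto h(g)\qquad(M\in\C).
\end{equation}

The following background is proved in Appendix~\ref{app}, where the rules of
derivation are also listed.

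\begin{proposition}\label{prop:basic}
Let $\bT$ be a partial Horn theory.
\begin{enumerate}
\item\label{b:term} Every formula $\phi$ has a generic pair
  $(\rep\phi_\bT,g)$ in $\PMod\bT$. A sequent is derivable from $\bT$ if and
  only if it is valid in all $\bT$-models.
\item\label{b:filt} $\PMod\bT$ has $\lambda$-filtered colimits, and every
  functor $\sem\phi$ preserves them.
\item\label{b:dense} Every $\bT$-model is a $\lambda$-filtered colimit of
  models of the form $\rep\phi_\bT$.
\end{enumerate}
\end{proposition}

\subsection{Relative algebras and theory morphisms}

From now on we fix a partial Horn theory $\bS$ over $\Sigma$, and write
$\A=\PMod\bS$ and $\rep\phi=\rep\phi_\bS$. The definitions in this subsection
are those of \cite[Section 2]{Kaw24}.

\begin{definition}
An \emph{$\bS$-relative algebraic theory} $(\Omega,E)$ consists of:
\begin{itemize}
\item a set $\Omega$ of \emph{operators}, each with a sort $s$ and an
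  \emph{arity}, which is a formula $\vec x.\phi$ over $\Sigma$;
\item a set $E$ of \emph{judgments}, that is, sequents $\phi\vdash\psi$ with
  $\phi$ over $\Sigma$ and $\psi$ over $\Sigma+\Omega$.
\end{itemize}
An \emph{$\Omega$-algebra} $\bA$ is an object $A\in\A$ with a map
$\omega^\bA\colon\sem\phi_A\to A_s$ for each operator $\omega$ of arity $\phi$
and sort $s$. It is thus a partial $(\Sigma+\Omega)$-structure. The
$\Omega$-algebras in which $E$ is valid, with their homomorphisms, form the
category $\Alg(\Omega,E)$. Its forgetful functor is
$U\colon\Alg(\Omega,E)\to\A$.
\end{definition}

Let $\bT_{\Omega,E}$ consist of $\bS$, $E$, and the sequents
$\phi\vdash\omega(\vec x)\dn$ and $\omega(\vec x)\dn\vdash\phi$ for each
operator $\omega$ of arity $\vec x.\phi$. Then
$\Alg(\Omega,E)=\PMod\bT_{\Omega,E}$, so Proposition~\ref{prop:basic} applies
to algebras. If $\phi$ is over $\Sigma$ and $(\bG,g)$ is generic for $\phi$ in
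$\Alg(\Omega,E)$, then \eqref{eq:rep} gives
\begin{equation}\label{eq:free}
  \Alg(\Omega,E)(\bG,\bB)\cong\sem\phi_{U\bB}\cong\A(\rep\phi,U\bB).
\end{equation}
That is, \emph{$\bG$ is the free algebra on $\rep\phi$}, and its unit is the
morphism $\rep\phi\to U\bG$ corresponding to $g$.

\begin{definition}
A \emph{theory morphism} $\rho\colon(\Omega,E)\to(\Omega',E')$ assigns to each
$\omega\in\Omega$ of arity $\vec x.\phi$ a term $\vec x.\omega^\rho$ over
$\Sigma+\Omega'$ of the same sort. It is required that $\bT_{\Omega',E'}$
derive $\phi\vdash\omega^\rho\dn$ for each such $\omega$, and
$\chi\vdash\psi^\rho$ for each judgment $\chi\vdash\psi$ in $E$. Two morphisms
are \emph{equivalent}, $\rho\sim\sigma$, if $\bT_{\Omega',E'}$ derives
$\phi\vdash\omega^\rho=\omega^\sigma$ for each $\omega$. Theories and
equivalence classes of morphisms, composed by substitution, form the category
$\Th$.
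\end{definition}

Here terms are translated by recursively replacing $\omega(\vec\tau)$ with
$\omega^\rho(\vec\tau^{\,\rho})$. The formula $\psi^\rho$ is obtained by
translating the terms of $\psi$ and conjoining the domain condition
$\phi(\vec\tau^{\,\rho})\wedge\bigwedge_i\tau_i^\rho\dn$ for each subterm
$\omega(\vec\tau)$ of $\psi$, where $\phi$ is the arity of $\omega$.

Suppose that the sequents $\phi\vdash\omega^\rho\dn$ are valid in
$\Alg(\Omega',E')$. Each $\bB\in\Alg(\Omega',E')$ then yields an
$\Omega$-algebra $\bB^\rho$, in which $\omega$ is the restriction of
$(\omega^\rho)^\bB$ to $\sem\phi_\bB$. Induction on terms gives
$\sem\psi_{\bB^\rho}=\sem{\psi^\rho}_\bB$. By
Proposition~\ref{prop:basic}\ref{b:term}, we conclude:
\begin{equation}\label{eq:semantic}
\begin{aligned}
  \rho\text{ is a theory morphism}
    &\iff \bB^\rho\in\Alg(\Omega,E)\text{ for all }\bB,\\
  \rho\sim\sigma
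    &\iff \bB^\rho=\bB^\sigma\text{ for all }\bB.
\end{aligned}
\end{equation}
The assignment $\bB\mapsto\bB^\rho$ is a functor $\fAlg\rho$ over $\A$, and we
obtain a functor $\fAlg\colon\Th\to(\CAT/\A)^{\mathrm{op}}$.

\begin{remark}
The domain conditions in $\psi^\rho$ are not spelled out in \cite{Kaw24}, but
$\fAlg\rho$ does not exist without them. Over posets, take $\omega$ of arity
$x\le y$, the axiom $\top\vdash\omega(x,y)\dn$, and $\omega^\rho=x$ in the
empty theory. Bare replacement turns the axiom into a tautology, although no
poset with two elements satisfies it.
\end{remark}

The next proof is the usual Yoneda argument, as in \cite[Section 2.3]{Kaw24}.

\begin{theorem}\label{thm:ff}
The functor $\fAlg$ is fully faithful.
\end{theorem}

\begin{proof}
It is faithful by \eqref{eq:semantic}. Let
$H\colon\Alg(\Omega',E')\to\Alg(\Omega,E)$ be a functor over $\A$. For
$\omega\in\Omega$ of arity $\phi$, take $(\bG,g)$ generic for $\phi$ in
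$\Alg(\Omega',E')$. By (G1), there is a term $\omega^\rho$ whose value at $g$
is $\omega^{H\bG}(g)$. Any $b\in\sem\phi_\bB$ is $h(g)$ for a homomorphism
$h\colon\bG\to\bB$. Since $Hh$ has the same underlying map as $h$,
\[
  \omega^{H\bB}(b)=h\bigl(\omega^{H\bG}(g)\bigr)
  =h\bigl((\omega^\rho)^\bG(g)\bigr)=(\omega^\rho)^\bB(b).
\]
Thus $\phi\vdash\omega^\rho\dn$ is valid and $\bB^\rho=H\bB$. By
\eqref{eq:semantic}, $\rho$ is a theory morphism, and $H=\fAlg\rho$.
\end{proof}

\section{Presenting accessible monads}\label{sec:monad}

A monad is \emph{$\lambda$-ary} if it preserves $\lambda$-filtered colimits.
Let $\Mnd(\A)$ be the category of these monads and monad morphisms. We use two
classical facts.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Beck's theorem} \cite[VI.7, Theorem 1]{ML98}. Suppose that a right
  adjoint $U$ strictly creates coequalizers of those pairs whose image has an
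  absolute coequalizer. Then $U$ is \emph{strictly monadic}: its comparison
  functor is an isomorphism.
\item \cite[Chapter 3, Theorem 6.3]{BW05}. For monads $T'$ and $T$ on $\A$,
  each functor $\A^T\to\A^{T'}$ over $\A$ has the form
  $\theta^*\colon(B,\beta)\mapsto(B,\beta\theta_B)$ for a unique monad morphism
  $\theta\colon T'\to T$. In particular, the Eilenberg--Moore functor
  $\EM\colon\Mnd(\A)\to(\CAT/\A)^{\mathrm{op}}$ is fully faithful.
\end{enumerate}

\subsection{The monad of a theory}

In this subsection $(\Omega,E)$ is an $\bS$-relative algebraic theory. One
lemma gives both monadicity and accessibility.

\begin{lemma}\label{lem:create}
The functor $U$ strictly creates every colimit that is preserved by all the
functors $\sem\phi\colon\A\to\Set$.
\end{lemma}

\begin{proof}
Let $(\bA_i)$ be a diagram of algebras, and let $(c_i\colon A_i\to A)$ be such
a colimit of the underlying diagram. For an operator $\omega$ of arity $\phi$
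and sort $s$, the maps $c_i\circ\omega^{\bA_i}\colon\sem\phi_{A_i}\to A_s$ form
a cocone, so they factor uniquely through $\sem\phi_A$. Hence exactly one
$\Omega$-algebra structure $\bA$ on $A$ makes all the $c_i$ homomorphisms.

For $\phi$ over $\Sigma$, every tuple in $\sem\phi_A$ is $c_i(a)$ for some $i$
and some $a\in\sem\phi_{A_i}$. If $\phi\vdash\psi$ belongs to $E$, then $\psi$
is true at $a$, hence at $c_i(a)$. So $E$ is valid in $\bA$. For the same
reason, a morphism $h\colon A\to U\bB$ preserves the operators as soon as all
the $hc_i$ do. So $\bA$ is the colimit of the $\bA_i$.
\end{proof}

\begin{theorem}\label{thm:monadic}
The functor $U\colon\Alg(\Omega,E)\to\A$ is strictly monadic, and its monad is
$\lambda$-ary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:create} and Proposition~\ref{prop:basic}\ref{b:filt}, $U$
strictly creates absolute coequalizers and $\lambda$-filtered colimits. Write
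$A\in\A$ as a $\lambda$-filtered colimit of objects $\rep{\phi_i}$. By
\eqref{eq:free}, each $\rep{\phi_i}$ has a free algebra $\bG_i$. These form a
diagram of the same shape, and
\[
  \Alg(\Omega,E)(\colim_i\bG_i,\bB)\cong\lim\nolimits_i\A(\rep{\phi_i},U\bB)
  \cong\A(A,U\bB).
\]
So $U$ has a left adjoint $F$, and (M1) applies. Both $U$ and $F$ preserve
$\lambda$-filtered colimits, hence so does $UF$.
\end{proof}

\subsection{The theory of a monad}

We turn to the converse.

\begin{theorem}\label{thm:present}
For every $\lambda$-ary monad $(T,\eta,\mu)$ on $\A$, there are an
$\bS$-relative algebraic theory $(\Omega,E)$ and an isomorphism
$\A^T\cong\Alg(\Omega,E)$ over $\A$.
\end{theorem}

\begin{proof}
For a formula $\phi$ over $\Sigma$, let $F_\phi=(T\rep\phi,\mu_{\rep\phi})$ be
the free $T$-algebra on $\rep\phi$. Let $g_\phi$ be the image under $\eta$ of
the generic tuple of $\rep\phi$. For each $T$-algebra $B$ and each
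$b\in\sem\phi_B$, there is a unique morphism of $T$-algebras
$\hat b\colon F_\phi\to B$ with $\hat b(g_\phi)=b$.

Let $\Omega$ have an operator $\omega_t$ of arity $\phi$ and sort $s$ for each
$\phi$, each $s$ and each $t\in(T\rep\phi)_s$. Interpret it in a $T$-algebra by
\[
  \omega_t(b)=\hat b(t).
\]
A morphism $h$ of $T$-algebras preserves these operators, because
$h\circ\hat b=\widehat{h(b)}$ by uniqueness. Let $E$ be the set of all
judgments valid in every $\Omega$-algebra obtained in this way. We have defined
a functor $V\colon\A^T\to\Alg(\Omega,E)$ over $\A$.

The pair $(VF_\phi,g_\phi)$ is generic for $\phi$ in $\Alg(\Omega,E)$:
\begin{enumerate}[label=(G\arabic*)]
\item Since $\widehat{g_\phi}$ is the identity, each element $t$ equals
  $\omega_t(g_\phi)$.
\item If $\psi$ is true at $g_\phi$, then it is true at $\hat b(g_\phi)=b$ for
  every $T$-algebra $B$ and every $b\in\sem\phi_B$. So $\phi\vdash\psi$ belongs
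  to $E$.
\end{enumerate}
By \eqref{eq:free}, $VF_\phi$ is therefore the free $(\Omega,E)$-algebra on
$\rep\phi$, with unit $\eta_{\rep\phi}$.

Use Theorem~\ref{thm:monadic} to identify $\Alg(\Omega,E)$ with $\A^{T'}$ for a
$\lambda$-ary monad $(T',\eta',\mu')$. By (M2), $V=\theta^*$ for a monad
morphism $\theta\colon T'\to T$. The laws of a monad morphism say that
$\theta_A$ is a morphism of $T'$-algebras $(T'A,\mu'_A)\to V(TA,\mu_A)$ with
$\theta_A\eta'_A=\eta_A$. For $A=\rep\phi$, both algebras are free on $A$, so
$\theta_A$ is invertible. Every object of $\A$ is a $\lambda$-filtered colimit
of objects $\rep\phi$, and both monads preserve such colimits. Hence $\theta$
is invertible, and so is $V$.
\end{proof}

The equivalence of \cite[Section 4]{Kaw24} follows.

\begin{theorem}\label{thm:main}
For every $\lambda$-ary partial Horn theory $\bS$, there is an equivalence
$K\colon\Th\to\Mnd(\PMod\bS)$ such that $\EM\circ K\cong\fAlg$ as functors to
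$(\CAT/\PMod\bS)^{\mathrm{op}}$.
\end{theorem}

\begin{proof}
The functors $\fAlg$ and $\EM$ are fully faithful by Theorem~\ref{thm:ff} and
(M2). They have the same essential image by Theorems~\ref{thm:monadic}
and~\ref{thm:present}. Each is an equivalence onto this image, so we may take
$K$ to be $\fAlg$ followed by a quasi-inverse of $\EM$.
\end{proof}

\section{The variety theorem}\label{sec:birkhoff}

Generic models also give the variety theorem of \cite[Section 3.3]{Kaw24}. The
argument is Birkhoff's construction of free algebras inside products
\cite{Bir35}, followed by the counit step of \cite{Kaw24}.

Let $\rho\colon\bS\to\bT$ be a morphism of partial Horn theories. We use only
that it provides a functor $U^\rho\colon\PMod\bT\to\A$ and a translation
$\phi\mapsto\phi^\rho$ of formulas with
$\sem\phi_{U^\rho M}=\sem{\phi^\rho}_M$, naturally in $M$. As in the proof of
Theorem~\ref{thm:monadic}, $U^\rho$ has a left adjoint $F^\rho$ with
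$F^\rho\rep\phi=\rep{\phi^\rho}_\bT$.

A \emph{$\rho$-relative judgment} is a sequent $\phi^\rho\vdash\psi$. A model
$N$ is a \emph{$U^\rho$-retract} of $M$ if some $p\colon M\to N$ has $U^\rho p$
a split epimorphism. A submodel of $M$ is \emph{closed} if it is closed under
the partial functions of $M$ and carries the induced structure. The values of
terms at a set of elements form the closed submodel generated by that set. A
morphism is \emph{dense} if its image generates its codomain in this sense. By
induction, formulas keep their truth values in closed submodels and are
evaluated componentwise in products.

\begin{theorem}\label{thm:birkhoff}
For a full subcategory $\E\subseteq\PMod\bT$ closed under isomorphisms, the
following are equivalent:
\begin{enumerate}
\item\label{v:def} $\E=\PMod(\bT\cup E)$ for a set $E$ of $\rho$-relative
  judgments.
\item\label{v:orth} $\E$ consists of the models orthogonal to a set of dense
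  morphisms $F^\rho\Gamma\to\Delta$, with each $\Gamma\in\A$
  $\lambda$-presentable.
\item\label{v:cl} $\E$ is closed under products, closed submodels,
  $U^\rho$-retracts and $\lambda$-filtered colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
[\ref{v:def}$\Rightarrow$\ref{v:orth}]
By \eqref{eq:rep}, validity of $\phi^\rho\vdash\psi$ is orthogonality to the
dense morphism $\rep{\phi^\rho}_\bT\to\rep{\phi^\rho\wedge\psi}_\bT$. The
object $\rep\phi$ is $\lambda$-presentable by
Proposition~\ref{prop:basic}\ref{b:filt}.

[\ref{v:orth}$\Rightarrow$\ref{v:def}]
A $\lambda$-presentable $\Gamma$ is a retract of some $\rep{\vec x.\chi}$ by
Proposition~\ref{prop:basic}\ref{b:dense}. If the associated idempotent sends
the generic tuple to its values under terms $\tau_i$, then $\Gamma$ represents
$\sem\phi$ for $\phi=\chi\wedge\bigwedge_i x_i=\tau_i$. So we may assume that
each given morphism has the form $e\colon\rep{\phi^\rho}_\bT\to\Delta$. By
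density, the image $d$ of the generic tuple generates $\Delta$. By
Lemma~\ref{lem:diagram}, a model is orthogonal to $e$ exactly when it satisfies
$\phi^\rho\vdash\psi$ for all $\psi$ true at $d$.

[\ref{v:def}$\Rightarrow$\ref{v:cl}]
Products, closed submodels and $\lambda$-filtered colimits preserve the
validity of any sequent. If $U^\rho p$ is a split epimorphism, then
$\sem{\phi^\rho}_M\to\sem{\phi^\rho}_N$ is surjective. So validity of
$\phi^\rho\vdash\psi$ passes from $M$ to $N$.

[\ref{v:cl}$\Rightarrow$\ref{v:def}]
Let $E$ be the set of all $\rho$-relative judgments valid in $\E$, and put
$\E'=\PMod(\bT\cup E)\supseteq\E$. Fix $\phi$. For each $\psi$ such that
$\phi^\rho\vdash\psi$ is not in $E$, choose $M_\psi\in\E$ and a tuple
$m_\psi\in\sem{\phi^\rho}_{M_\psi}$ at which $\psi$ fails. These tuples combine
into a tuple $g$ of $\prod_\psi M_\psi$, which generates a closed submodel
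$G_\phi\in\E$. The formula $\phi^\rho$ is true at $g$, and each of these $\psi$
fails at $g$. Hence $(G_\phi,g)$ is generic for $\phi^\rho$ in $\E'$, so
$G_\phi$ is the free object of $\E'$ on $\rep\phi$.

Given $M\in\E'$, write $U^\rho M$ as a $\lambda$-filtered colimit of objects
$\rep{\phi_i}$. Then $G=\colim_iG_{\phi_i}$ lies in $\E$ and is the free object
of $\E'$ on $U^\rho M$. The identity of $U^\rho M$ extends to a morphism
$p\colon G\to M$, and the unit is a section of $U^\rho p$. Thus $M\in\E$.
\end{proof}

Applied to the inclusion $\bS\to\bT_{\Omega,E}$, this is the variety theorem
for relative algebras.

\appendix
\section{Term models and filtered colimits}\label{app}

We prove Proposition~\ref{prop:basic}. The arguments are standard. The term
model is due to Palmgren and Vickers \cite{PV07} in the finitary case, and the
infinitary statements appear in \cite[Appendix A]{Kaw24}.

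\subsection{Term models}

Derivations use the sequents of $\bT$, identity, cut, introduction and
elimination of $\lambda$-small conjunctions, and the following rules:
\begin{itemize}
\item (Subst) from $\chi\vdash\chi'$ infer
  $\chi(\vec\tau)\wedge\bigwedge_i\tau_i\dn\vdash\chi'(\vec\tau)$;
\item (Refl) $\top\vdash x_i\dn$ for each variable of the context;
\item (Eq) $\chi(\vec y)\wedge\bigwedge_i y_i=z_i\vdash\chi(\vec z)$;
\item (Strict) each of $R(\vec\tau)$, $f(\vec\tau)\dn$ and $\tau_0=\tau_1$
  entails each $\tau_i\dn$.
\end{itemize}
Every rule preserves validity, so derivable sequents are valid in all
$\bT$-models.

\begin{proof}[Proof of Proposition~\ref{prop:basic}\ref{b:term}]
Fix $\vec x.\phi$, and call a formula $\vec x.\psi$ \emph{provable} if $\bT$
derives $\phi\vdash\psi$. Let $D$ be the set of terms $\tau$ with $\tau\dn$
provable. It contains the variables $x_i$ by (Refl).

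By (Eq), (Subst) and (Strict), if $\chi(\vec\sigma)$ and all $\sigma_i=\tau_i$
are provable, then so is $\chi(\vec\tau)$. Taking $\chi$ to be $y_0=y_1$ shows
that provable equality is an equivalence relation on $D$. Taking $\chi$ to be
$R(\vec y)$ or $f(\vec y)=f(\vec y\,')$ shows that the following structure on
the set $G$ of equivalence classes is well defined. The relation
$R([\vec\tau])$ holds when $R(\vec\tau)$ is provable. The value $f([\vec\tau])$
is defined when $f(\vec\tau)\in D$, and is then $[f(\vec\tau)]$.

Let $\vec\tau$ be a tuple from $D$. By induction and (Strict), a term $\sigma$
is defined at $[\vec\tau]$ if and only if $\sigma(\vec\tau)\in D$, and its
value is then $[\sigma(\vec\tau)]$. By (Strict) and the conjunction rules, it
follows that
\begin{equation}\label{eq:truth}
  \chi\text{ is true at }[\vec\tau]\iff\chi(\vec\tau)\text{ is provable}.
\end{equation}
By \eqref{eq:truth}, (Subst) and cut, $G$ is a $\bT$-model. The tuple
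$g=[\vec x]$ generates $G$, and the formulas true at $g$ are exactly the
provable ones. So $g\in\sem\phi_G$, and (G2) holds by soundness. Finally, if
$\phi\vdash\psi$ is valid in all $\bT$-models, then $\psi$ is true at $g$ and
hence provable.
\end{proof}

\subsection{Filtered colimits}

\begin{proof}[Proof of Proposition~\ref{prop:basic}\ref{b:filt}]
Given a $\lambda$-filtered diagram $(M_i)$, form its sortwise colimit $M$ in
$\Set$. Take as facts of $M$ the images of the facts of the $M_i$. Every
$\lambda$-small tuple of $M$ lifts to some stage, and two lifts become equal at
a later stage. Hence the function symbols are single-valued in $M$.

By induction, a term is defined, or a formula is true, at a tuple of $M$
exactly when this is so at some lift of the tuple. Indeed, each inductive step
involves fewer than $\lambda$ stages, and these can be merged into one. Thus
$\sem\phi_M=\colim_i\sem\phi_{M_i}$, and in particular $M$ is a $\bT$-model. A
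map out of $M$ preserves facts exactly when its composites with all the
coprojections do. So $M$ is the colimit in $\PMod\bT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}\ref{b:dense}]
Given a model $M$, consider the pairs $i=(X,\Phi)$ of a $\lambda$-small set $X$
of elements of $M$ and a $\lambda$-small set $\Phi$ of facts of $M$ about these
elements. Under inclusion they form a $\lambda$-directed poset. Naming the
elements of $X$ by variables turns $\bigwedge\Phi$ into a formula $\phi_i$.

By \eqref{eq:rep}, a morphism $\rep{\phi_i}_\bT\to N$ is a sort-preserving map
$X\to N$ preserving the facts in $\Phi$. By the Yoneda lemma, restriction of
such maps makes the $\rep{\phi_i}_\bT$ into a diagram. A cocone with vertex $N$
is then a map $M\to N$ preserving all facts, that is, a homomorphism. Hence
$M=\colim_i\rep{\phi_i}_\bT$.
\end{proof}

\end{document}
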